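\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[MHD equations with anisotropic dissipation]{A sharp stability criterion for 3D MHD equations with general anisotropic dissipation near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible MHD equations in $\R^3$ near a uniform magnetic field of strength $h$. The viscosity and the magnetic diffusivity are constant nonnegative matrices. Assuming that some magnetic diffusion acts across the field, we prove that the field is stable under smooth integrable perturbations if and only if some viscosity acts across it. In the stable case, perturbations of size $h^\gamma$, for any $\gamma<1/2$, give global solutions that decay at the linear rate. This covers the system with only vertical dissipation in both equations, at every magnetic Prandtl number. In the unstable case, whatever the value of $h$, a generic perturbation blows up or is unbounded in a fixed Sobolev norm.
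\end{abstract}
\maketitle

\section{Introduction}

Magnetohydrodynamics (MHD) describes plasmas and liquid metals moving in a magnetic field. Alfv\'en \cite{Alf} discovered that a uniform field carries two families of waves, and Kraichnan \cite{Kr} argued that a strong field weakens their interaction. A basic mathematical question is which dissipation, together with such a field, keeps the flow smooth and bounded for all time.

We study this question for the system
\begin{equation}\label{MHD}
\begin{cases}
U_t-\Delta_\mu U=B\cdot\na B-U\cdot\na U-\na P,\qquad x\in\R^3,\ t>0,\\
B_t-\Delta_\eta B=B\cdot\na U-U\cdot\na B,\\
\na\cdot U=\na\cdot B=0.
\end{cases}
\end{equation}
Here $\mu$ and $\eta$ are constant symmetric nonnegative $3\times3$ matrices. We write $\Delta_\mu=\sum\mu_{ij}\p_i\p_j$ and $\mu(\xi)=\sum\mu_{ij}\xi_i\xi_j$. Let $e$ be a unit vector and let $h>0$. The perturbation $(u,b)=(U,B-he)$ of the steady state $(0,he)$ solves
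\begin{equation}\label{PMHD}
\begin{cases}
u_t-\Delta_\mu u-h\,e\cdot\na b=b\cdot\na b-u\cdot\na u-\na p,\\
b_t-\Delta_\eta b-h\,e\cdot\na u=b\cdot\na u-u\cdot\na b,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}

We first review the isotropic theory. The ideal system was shown to be stable by Bardos-Sulem-Sulem \cite{BSS}. Equal or nearly equal viscosity and diffusivity were treated by Cai-Lei \cite{CL}, He-Xu-Yu \cite{HXY} and Wei-Zhang \cite{WZ}. For viscous non-resistive fluids see \cite{LXZ,AZ,DPZ}. Jiang-Ren-Zhou \cite{JRZ} recently allowed arbitrary positive coefficients and data of size $h^{1/3}$ in $H^3$. They left open the inviscid resistive case.

Anisotropic systems have been examined one pattern at a time. Wu-Zhu \cite{WuZ} considered two directions of viscosity and one of magnetic diffusion; see also \cite{LQZ}. Lin-Wu-Zhu \cite{LWZ1,LWZ2} considered one direction of viscosity and two of magnetic diffusion. Our starting point is the work of Lai-Wu-Zhang-Zhao \cite{LWZZ}, who proved $H^3$ stability and sharp decay for $\p_3^2u$, $(\p_2^2+\p_3^2)b$ and $e=e_2$. All these systems have three dissipative terms and are damped in two directions. For the system with only $\p_3^2u$ and $\p_3^2b$, the result of Lin-Wu-Suo described in \cite{LWZZ} concerns a strip and uses the Poincar\'e inequality. Its analogue in $\R^2$ was recently proved by Wu-Yan-Zhu-Zhu \cite{WYZZ}.

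Our aim is to replace the separate patterns by one criterion. We call a nonnegative matrix \emph{transverse} if its quadratic form does not vanish identically on $e^\perp$. The only matrices that are not transverse are the multiples of $e\otimes e$, including $0$.

Let $\mathcal X$ be the Fr\'echet space of pairs of divergence-free fields in $\bigcap_nW^{n,1}(\R^3)$. By the standard energy method (see \cite{MB}), each datum in $\mathcal X$ has a unique maximal solution in $\bigcap_nC([0,T^*);H^n)$, and its $H^3$ norm is unbounded if $T^*<\infty$. We denote by $(u^L,b^L)$ the solution of the linearized system with the same datum.

\begin{thm}\label{thm1}
Assume that $\mu$ and $\eta$ are transverse, and let $0<\gamma<\frac12$. For every sufficiently large even integer $n$ there are $\ep,C>0$, depending only on $\mu,\eta,e,\gamma,n$, with the following property. If $h\ge1$, $(u_0,b_0)\in\mathcal X$ and
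\begin{equation}\label{data}
M\triangleq\|(u_0,b_0)\|_{W^{2n+2,1}}\le\ep h^\gamma,
\end{equation}
then the solution of \eqref{PMHD} is global, and for all $t\ge0$,
\begin{equation}\label{main}
\|(u,b)(t)\|_{H^n}\le CM,\qquad \|(u-u^L,b-b^L)(t)\|_{H^n}\le Ch^{-2\gamma}M^2.
\end{equation}
\end{thm}

\begin{re}
Every datum in $\mathcal X$, however large, satisfies \eqref{data} once the field is strong enough. Any two nonzero matrices are allowed, for all directions $e$ outside at most two lines. In particular the theorem applies to the two terms $\mu_3\p_3^2u$ and $\eta_3\p_3^2b$, with any $\mu_3,\eta_3>0$ and $e\ne\pm e_3$. For that system the whole plane of frequencies $\xi_3=0$ is undamped.
\end{re}

The decay rate is determined by the three subspaces that carry undamped modes,
\begin{equation}\label{Li}
L_1=\ker(\mu+\eta),\qquad L_2=e^\perp\cap\ker\mu,\qquad L_3=e^\perp\cap\ker\eta.
\end{equation}
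Set $d=3-\max_i\dim L_i$.

\begin{thm}\label{thm2}
The solutions of Theorem \ref{thm1} satisfy
$$\|(u,b)(t)\|_{L^2}\le CM(1+t)^{-d/4}.$$
Suppose in addition that $\dim L_1=3-d$, and fix a datum whose Fourier transform does not vanish identically on $L_1$. Then there is $c>0$ such that $\|(u,b)(t)\|_{L^2}\ge c(1+t)^{-d/4}$ for all $t\ge0$ and all large $h$.
\end{thm}

The system of \cite{LWZZ} has $d=2$, and the purely vertical system has $d=1$. Our last result shows that the assumption on the viscosity is necessary.

\begin{thm}\label{thm3}
Assume that $\eta$ is transverse and $\mu$ is not. There is an integer $n_*\ge3$ such that, for every $h>0$, the data satisfying
$$\sup_{0\le t<T^*}\|(u,b)(t)\|_{H^{n_*}}=\infty$$
form a dense $G_\delta$ subset of $\mathcal X$.
\end{thm}

\begin{re}
Call $(0,he)$ stable if, for every $n$, the quantity $\sup_t\|(u,b)(t)\|_{H^n}$ tends to zero as the datum tends to zero in $\mathcal X$. The scaling $(u,b)\mapsto\lambda(u,b)(\lambda x,\lambda^2t)$ fixes $\mu,\eta$ and changes $h$ to $\lambda h$. Hence Theorems \ref{thm1} and \ref{thm3} give, for every $h>0$ and every transverse $\eta$,
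$$(0,he)\ \text{is stable}\quad\Longleftrightarrow\quad\mu\ \text{is transverse}.$$
In particular, in the inviscid resistive case left open in \cite{JRZ}, no field strength yields uniform bounds in high Sobolev norms.
\end{re}

\begin{re}
We do not treat non-transverse $\eta$. Theorem \ref{thm3} does not decide between finite-time blow-up and infinite-time growth, and its index $n_*$ is large. The norm in \eqref{data} is stronger than the $H^3$ norm of \cite{LWZZ,JRZ}, so those theorems are not special cases of ours.
\end{re}

We now explain the proofs. In the Els\"asser variables $z^\pm=u\pm b$, only $z^+$ and $z^-$ interact. When $\mu\ne\eta$, the dissipation converts each wave into the other and creates modes that do not travel. We split the linear flow into two travelling heat flows and a remainder of size almost $1/h$. The travelling parts obey an interaction estimate in the spirit of Glimm \cite{Gl}. When the undamped frequencies form lines, incompressibility gives an additional cancellation. These facts make the nonlinearity integrable in time, with a fixed loss of derivatives.

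To recover the derivatives we show that the top-order energy grows polynomially, with an exponent independent of the order. This uses a ghost weight, an idea of Alinhac \cite{Al} that was applied to MHD in \cite{CL}; related interaction functionals appear in \cite{DPZ,JRZ,WYZZ}. We put the \emph{same} weight on both waves, so that the dissipation keeps its sign for all $\mu$ and $\eta$.

For Theorem \ref{thm3} we use flows that are very long in the field direction. As observed by Sommeria-Moreau \cite{SM}, these follow the 2D Euler equations with a diffusion along the field. We build such a flow with a hyperbolic point, at which a Kelvin wave packet (cf.\ \cite{CC}) is compressed. The passage from large growth to generic unboundedness is a Baire argument, as in \cite{Ha}.

Section 2 contains the linear and bilinear estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5.

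\section{Preliminaries}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\jb t=1+t$, and $\mathbb P$ is the Leray projection. Constants in $\lesssim$ never depend on $h$ or on time.

\subsection{Some elementary inequalities}
Define
$$\|f\|_{Y^j}=\|(1-\Delta)^{j/2}f\|_{L^1},\qquad \|f\|_{\widehat Y^j}=\|\jb\xi^j\widehat f\|_{L^\infty}\le\|f\|_{Y^j}.$$
For even $j\ge0$ we have $\|f\|_{Y^j}\lesssim\|f\|_{W^{j,1}}$.

\begin{lem}\label{lemY}
Let $l>j+|\alpha|$ and $0<\theta<1$. Then
$$\|\p^\alpha f\|_{Y^j}\lesssim\|f\|_{Y^l},\qquad \|\mathbb P\na\cdot f\|_{Y^j}\lesssim\|f\|_{Y^{j+2}},\qquad \|f\|_{Y^{(1-\theta)j+\theta l}}\lesssim\|f\|_{Y^j}^{1-\theta}\|f\|_{Y^l}^\theta.$$
The same holds with $\widehat Y$ in place of $Y$.
\end{lem}

\begin{proof}
Decompose the symbols $\xi^\alpha\jb\xi^{j-l}$ and $\jb\xi^{-2}\mathbb P(\xi)\xi$ dyadically. For the first, the low-frequency part is smooth and the piece at $|\xi|\sim2^i\ge1$ has a kernel of $L^1$ norm $O(2^{i(|\alpha|+j-l)})$. For the second, the norm is $O(2^{-|i|})$ for $i\in\mathbb Z$. Both series converge. For the last inequality, the $i$-th inhomogeneous dyadic block of $f$ has $L^1$ norm $\lesssim\min\{2^{-ij}\|f\|_{Y^j},2^{-il}\|f\|_{Y^l}\}$, and we sum with the intermediate weight. For $\widehat Y$ the bounds hold pointwise in $\xi$.
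\end{proof}

\begin{lem}\label{lemL2}
Let $(u,b)$ solve \eqref{PMHD}. Let a smooth divergence-free pair $(u^a,b^a)$ solve the same equations up to an error $\mathcal F$. Then $w=(u-u^a,b-b^a)$ satisfies
$$\frac d{dt}\|w\|_{L^2}\le C\|\na(u^a,b^a)\|_{L^\infty}\|w\|_{L^2}+\|\mathcal F\|_{L^2}.$$
\end{lem}

\begin{proof}
Test the difference of the equations with $w$. The dissipation has the good sign. The pressure and the transport of $w$ by $u$ and by $he+b$ cancel.
\end{proof}

\subsection{Integral representation and the kernels}
Until the end of Section 4, $\mu$ and $\eta$ are transverse and $h\ge1$. Put $\sigma=(\mu+\eta)/2$ and $\kappa=(\mu-\eta)/2$. Then $z^\pm=u\pm b$ satisfy
\begin{equation}\label{Els}
\p_tz^\pm\mp h\,e\cdot\na z^\pm-\Delta_\sigma z^\pm-\Delta_\kappa z^\mp=N^\pm\triangleq-\mathbb P(z^\mp\cdot\na z^\pm).
\end{equation}
With $k=e\cdot\xi$, the linear flow acts on $z=(z^+,z^-)$ by the multiplier
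$$K(t,\xi)=e^{-t\sigma(\xi)}e^{t\mathbb A},\qquad \mathbb A=\begin{pmatrix}ihk&-\kappa(\xi)\\-\kappa(\xi)&-ihk\end{pmatrix}.$$
The Hermitian part of its generator has the eigenvalues $-\mu(\xi)$ and $-\eta(\xi)$. Hence
\begin{equation}\label{contr}
e^{-2t\sigma(\xi)}|f|\le|K(t,\xi)f|\le|f|.
\end{equation}
We split
$$K=K_0+K_1,\qquad K_0=e^{-t\sigma(\xi)}\operatorname{diag}(e^{ihkt},e^{-ihkt}).$$
Let $\nu$ be the sum of Lebesgue measure on $[0,\infty)$ and the unit mass at $0$. Set $G(0)=z_0$ and $G(\tau)=N(\tau)$ for $\tau>0$. Duhamel's formula becomes
\begin{equation}\label{Duh}
z(t)=\int_{[0,t]}K(t-\tau)G(\tau)\,d\nu(\tau).
\end{equation}

Each transverse form dominates $(v\cdot\xi)^2$ for some vector $v$ not parallel to $e$. We distinguish two cases.
\begin{itemize}
\item \textbf{Case A:} $\sigma$ has rank one. Then $\mu$ and $\eta$ are positive multiples of $v\otimes v$ for one such $v$, and $d=1$.
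\item \textbf{Case B:} $\sigma$ has rank at least two. Then each $L_i$ in \eqref{Li} is a line or $\{0\}$.
\end{itemize}
Let $\rho_i(\xi)=\operatorname{dist}(\xi,L_i)$ and $w_t(\rho)=(1+\jb t\rho^2)^{-2}$.

\begin{pro}\label{proK}
Let $\frac34\le a<1$. Then
\begin{gather}
|K(t,\xi)|+|K_0(t,\xi)|\lesssim\jb\xi^8\sum_{i=1}^3w_t(\rho_i(\xi)),\label{Kw}\\
J(t)\triangleq\int\jb\xi^{-10}|K_1(t,\xi)|\,d\xi\lesssim
\begin{cases}h^{-a}\jb t^{-5/4}&\text{in Case A},\\ h^{-a}\jb t^{-1}&\text{in Case B}.\end{cases}\label{J}
\end{gather}
\end{pro}

\begin{proof}
We omit the argument $\xi$ of the quadratic forms. Note that $|\kappa|\le\sigma$ and $\mathbb A^2=\Gamma I$, where $\Gamma=\kappa^2-h^2k^2$.

\textbf{Step I. The region $\Omega_1=\{h|k|\ge2\sigma\}$.}
Let $\omega=hk(1-\kappa^2/(hk)^2)^{1/2}$, so that $e^{t\mathbb A}=\cos\omega t+\omega^{-1}\mathbb A\sin\omega t$. We have
$$|\omega-hk|\le\frac{\sigma^2}{h|k|},\qquad |\omega^{-1}\mathbb A-\operatorname{diag}(i,-i)|\lesssim\frac\sigma{h|k|}.$$
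Therefore
\begin{equation}\label{O1}
|K_1|\lesssim e^{-\sigma t}(1+\sigma t)\frac\sigma{h|k|}\lesssim e^{-c\sigma t}\Big(\frac\sigma{h|k|}\Big)^a,\qquad |K|+|K_0|\lesssim e^{-c\sigma t}.
\end{equation}

\textbf{Step II. The region $\Omega_2=\{h|k|<2\sigma\}$.}
Here $|\mathbb A|\le3\sigma$ and
$$e^{t\mathbb A}=\cosh(t\sqrt\Gamma)+\Gamma^{-1/2}\mathbb A\sinh(t\sqrt\Gamma).$$
Put $\beta=\min\{\mu,\eta\}+h^2k^2/\sigma\le5\sigma$. If $\Gamma\le\sigma^2/4$, then $|K|\le(1+3\sigma t)e^{-\sigma t/2}$. Otherwise $|K|\le7e^{-(\sigma-\sqrt\Gamma)t}$, and
$$\sigma-\sqrt\Gamma\ge\frac{\sigma^2-\Gamma}{2\sigma}=\frac{\mu\eta+h^2k^2}{2\sigma}\ge\frac\beta2.$$
Since $\beta\le 5\sigma\lesssim\jb\xi^2$, in both cases we get
\begin{equation}\label{O2}
|K|+|K_0|\lesssim e^{-c\beta t}\lesssim\frac{\jb\xi^4}{(1+\jb t\beta)^2}\lesssim\frac{\jb\xi^8}{\big(1+\jb t(\min\{\mu,\eta\}+h^2k^2)\big)^2}.
\end{equation}

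\textbf{Step III. Conclusion.}
The forms $\sigma$, $\mu+k^2$ and $\eta+k^2$ are comparable to $\rho_1^2$, $\rho_2^2$ and $\rho_3^2$. Thus \eqref{O1} and \eqref{O2} give \eqref{Kw}.

To prove \eqref{J}, choose $v$ not parallel to $e$ with $\sigma\ge(v\cdot\xi)^2$, and use $k$ and $v\cdot\xi$ as two of three linear coordinates. For $t\ge1$ we have $\sigma^ae^{-c\sigma t}\lesssim t^{-a}e^{-ct(v\cdot\xi)^2/2}$, and $|k|^{-a}$ is locally integrable. Hence $\Omega_1$ contributes $O(h^{-a}\jb t^{-a-1/2})$ to $J$.

In Case A we have $\beta\gtrsim\sigma$, so $|K_1|\lesssim e^{-c\sigma t}(\sigma/h|k|)^a$ on $\Omega_2$ as well. In Case B we bound $\mu$ and $\eta$ from below by their respective forms $(v\cdot\xi)^2$ and integrate \eqref{O2} in $(k,v\cdot\xi)$. This gives $O(h^{-1}\jb t^{-1})$. The remaining factor $\jb\xi^{-2}$ is integrable in the third coordinate.
\end{proof}

By Fourier inversion, Plancherel's theorem and $|K_1|\le2$, Proposition \ref{proK} implies
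\begin{gather}
\|K_1(t)f\|_{L^\infty}\lesssim J(t)\|f\|_{\widehat Y^{10}},\qquad \|K_1(t)f\|_{L^2}\lesssim J(t)^{1/2}\|f\|_{\widehat Y^{10}},\label{K1}\\
\|K(t)f\|_{L^2}+\|K_0(t)f\|_{L^2}\lesssim\jb t^{-d/4}\|f\|_{\widehat Y^{10}},\label{K2}\\
\|K(t)f\|_{L^\infty}+\|K_0(t)f\|_{L^\infty}\lesssim\jb t^{-1}\|f\|_{\widehat Y^{10}}\quad\text{in Case B}.\label{K3}
\end{gather}

\subsection{Tools for the interaction estimates}
Choose a vector $\ell$ with $\ell\cdot e=1$. In Case A we also require $\ell\cdot v=0$, so that $\mu(\ell)=\eta(\ell)=0$. Write $x=se+y$, where $s=\ell\cdot x$ and $y\in\ell^\perp$. Define
$$H_t=e^{t\sigma(\ell)\p_s^2},\qquad \phi[f](s)=\sum_{|\alpha|\le2}\int_{\ell^\perp}|\p^\alpha f(se+y)|\,dy.$$
In Case A, $H_t$ is the identity. The fundamental theorem of calculus gives
\begin{equation}\label{phi}
\sup_y|f(se+y)|\lesssim\phi[f](s),\qquad \|\phi[f]\|_{L^1(\R)}+\|\phi[f]\|_{W^{1,\infty}(\R)}\lesssim\|f\|_{Y^{10}}.
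\end{equation}

\begin{lem}\label{lemF}
The functions $F^\pm=(K_0(t)f)^\pm$ satisfy
\begin{gather}
\|F^\pm(se+\cdot)\|_{L^1_y}+\|F^\pm(se+\cdot)\|_{L^\infty_y}\lesssim(H_t\phi[f])(s\pm ht),\label{F1}\\
\|F^\pm(se+\cdot)\|_{L^\infty_y}\lesssim\jb t^{-1/2}\phi[f](s\pm ht)\quad\text{in Case A}.\label{F2}
\end{gather}
\end{lem}

\begin{proof}
We have $F^\pm(x)=(e^{t\Delta_\sigma}f^\pm)(x\pm hte)$. The operator $e^{t\Delta_\sigma}$ is convolution with a Gaussian probability measure, whose image under $x\mapsto\ell\cdot x$ is the kernel of $H_t$. This gives \eqref{F1}. In Case A it is a one-dimensional heat flow along $v\in\ell^\perp$. The integral of $|f|$ over a line parallel to $v$ in $se+\ell^\perp$ is $\lesssim\phi[f](s)$. This gives \eqref{F2} for $t\ge1$, and \eqref{F1} covers $t\le1$.
\end{proof}

\begin{lem}\label{lemB}
Let $f,g$ be pairs of divergence-free fields and let $\tau_1,\tau_2\ge0$. For $t\ge\tau_*\triangleq\max\{\tau_1,\tau_2\}$ put
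$$t_i=t-\tau_i,\qquad P=(K(t_1)f)^\mp,\qquad Q=(K(t_2)g)^\pm.$$
Then
\begin{align}
\int_{\tau_*}^T\|P\otimes Q\|_{L^1}dt&\lesssim h^{-a}\log(2+T)\|f\|_{Y^{10}}\|g\|_{Y^{10}},\label{B1}\\
\int_{\tau_*}^\infty(\jb{t_1}\jb{t_2})^{\frac1{20}}\|P\otimes Q\|_{L^1}dt&\lesssim\|f\|_{Y^{10}}\|g\|_{Y^{10}}\quad\text{in Case A},\label{B2}\\
\int_{\tau_*}^\infty(\jb{t_1}\jb{t_2})^{\frac1{20}}\|P\cdot\na Q\|_{\widehat Y^0}dt&\lesssim\|f\|_{\widehat Y^{10}}\|g\|_{\widehat Y^{10}}\quad\text{in Case B}.\label{B3}
\end{align}
\end{lem}

\begin{proof}
We normalize the norms of $f$ and $g$ to $1$ and treat the upper signs. Write $P=P_0+P_1$ and $Q=Q_0+Q_1$ according to $K=K_0+K_1$.

\textbf{Step I. Proof of \eqref{B1}.}
By \eqref{F1},
$$\|P_0\otimes Q_0\|_{L^1}\lesssim I(t)\triangleq\int(H_{t_1}\phi[f])(s-ht_1)\,(H_{t_2}\phi[g])(s+ht_2)\,ds.$$
We claim that
\begin{equation}\label{Glimm}
\int_{\tau_*}^\infty I(t)\,dt\le\frac1{2h}\|\phi[f]\|_{L^1}\|\phi[g]\|_{L^1}.
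\end{equation}
If $\sigma(\ell)=0$, this is a change of variables. Otherwise let $\mathcal H_t$ be the kernel of $H_t$. Then
$$I(t)=\iint\phi[f](s_1)\,\phi[g](s_2)\,\mathcal H_{t_1+t_2}\big(h(t_1+t_2)+s_1-s_2\big)\,ds_1ds_2,$$
and \eqref{Glimm} follows from the identity
$$\int_0^\infty\mathcal H_r(hr+c)\,dr=h^{-1}\min\{1,e^{-hc/\sigma(\ell)}\},\qquad c\in\R.$$
Next, $\|P_0\|_{L^1}+\|Q_0\|_{L^1}\lesssim1$, so \eqref{K1} gives
\begin{equation}\label{PQ}
\|P_0\otimes Q_1\|_{L^1}\lesssim J(t_2),\quad \|P_1\otimes Q_0\|_{L^1}\lesssim J(t_1),\quad \|P_1\otimes Q_1\|_{L^1}\lesssim\sqrt{J(t_1)J(t_2)}.
\end{equation}
Together with \eqref{J}, this proves \eqref{B1}.

\textbf{Step II. Proof of \eqref{B2}.}
In $P_0\otimes Q_0$ we apply \eqref{F2} to the factor with the larger $t_i$. This gives the bound $(\jb{t_1}\jb{t_2})^{-1/4}I(t)$. By \eqref{K1}, \eqref{K2} and \eqref{PQ},
$$\|P_0\otimes Q_1\|_{L^1}\lesssim\min\big\{\jb{t_2}^{-\frac54},\ \jb{t_1}^{-\frac14}\jb{t_2}^{-\frac58}\big\}\le\jb{t_1}^{-\frac1{20}}\jb{t_2}^{-\frac98}.$$
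The term $P_1\otimes Q_0$ is symmetric, and $\|P_1\otimes Q_1\|_{L^1}\lesssim(\jb{t_1}\jb{t_2})^{-5/8}$. Each bound is integrable against the weight, uniformly in $\tau_1$ and $\tau_2$.

\textbf{Step III. Proof of \eqref{B3}.}
The bound \eqref{Kw} stays true if a trivial $L_i$ is replaced by a line. We may thus assume that all $L_i$ are lines. Put $\xi''=\xi-\xi'$. Since $\widehat P(\xi')\cdot\xi'=0$,
$$|\widehat{P\cdot\na Q}(\xi)|\lesssim\sum_{i,j}I_{ij},\qquad I_{ij}=\int\frac{|\xi'\times\xi''|}{|\xi'|}\,\frac{w_{t_1}(\rho_i(\xi'))\,w_{t_2}(\rho_j(\xi''))}{\jb{\xi'}^2\jb{\xi''}^2}\,d\xi'.$$
If $L_i\ne L_j$, take linear coordinates in which they are the first and second axes. Then $\rho_i(\xi')\gtrsim|\xi_2'|+|\xi_3'|$ and $\rho_j(\xi'')\gtrsim|\xi_1''|$. Hence $I_{ij}\lesssim\jb{t_1}^{-1}\jb{t_2}^{-1/2}$.

If $L_i=L_j=L$, let $\rho'$ and $\rho''$ be the distances of $\xi'$ and $\xi''$ to $L$. Let $\xi'_L$ be the component of $\xi'$ along $L$. Then
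$$\frac{|\xi'\times\xi''|}{|\xi'|}\le|\xi''|\frac{\rho'}{|\xi'|}+\rho''\le\jb{\xi''}\Big(|\xi_L'|^{-1/2}\sqrt{\rho'}+\sqrt{\rho''}\Big).$$
We integrate across $L$ by the Cauchy-Schwarz inequality, using
$$\|w_t\|_{L^2(\R^2)}\lesssim\jb t^{-1/2},\qquad\|\sqrt\rho\,w_t\|_{L^2(\R^2)}\lesssim\jb t^{-3/4}.$$
The remaining factor $(1+|\xi'_L|^{-1/2})\jb{\xi'_L}^{-2}$ is integrable along $L$. In all cases,
$$\|P\cdot\na Q\|_{\widehat Y^0}\lesssim\jb{t_1}^{-\frac34}\jb{t_2}^{-\frac12}+\jb{t_1}^{-\frac12}\jb{t_2}^{-\frac34}.$$
After multiplication by the weight, this is $\lesssim\jb{t-\tau_*}^{-23/20}$.
\end{proof}

\section{Global Stability and Proof of Theorem \ref{thm1}}

Fix $\gamma_1$ and $a$ with $\gamma<\gamma_1<\frac12$ and $\max\{\frac34,2\gamma_1\}<a<1$. Let $n>14$ be even and put $m=n+12$. We write $X^j=Y^j$ in Case A and $X^j=\widehat Y^j$ in Case B. We may assume $M>0$. By Lemma \ref{lemY},
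\begin{equation}\label{high}
\|z_0\|_{Y^m}+\|z_0\|_{H^{2n}}\lesssim M,\qquad \|N\|_{Y^{2n-2}}\lesssim\|z\|_{H^{2n}}^2.
\end{equation}
Throughout this section, $T<T^*$.

\subsection{A Priori Estimates (I)}
We begin with the top-order energy.

\begin{lem}\label{lemE}
Suppose that $\int_0^T\|N\|_{X^m}dt\le\delta\le M$. Then for $t\le T$,
$$\|z(t)\|_{H^{2n}}^2\le CM^2\jb t^{\,C_0+C(h^{-1}M^2+h^{-a}M+\delta)},$$
where $C_0$ does not depend on $n$.
\end{lem}

\begin{proof}
\textbf{Step I. Pointwise bounds.}
We construct nonnegative functions $\psi^\pm(s)$, $\vartheta(t)$ and $r(t)$ such that, on $[0,T]$,
\begin{gather}
\sum_{|\alpha|\le n}|\p^\alpha z^\pm|\le(\vartheta\Psi^\pm)^{1/2}+r,\qquad \Psi^\pm(t,s)\triangleq(H_t\psi^\pm)(s\pm ht),\label{pt}\\
\|\psi^\pm\|_{L^1}+\|\psi^\pm\|_{W^{1,\infty}}\le1,\qquad\int_0^t\vartheta\lesssim M^2\log\jb t,\qquad\int_0^tr\lesssim(h^{-a}M+\delta)\log\jb t.\label{pt2}
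\end{gather}
Let $\Phi_\tau=\sum_{|\alpha|\le n}\phi[\p^\alpha G(\tau)]$. By \eqref{phi}, its norm in $L^1\cap W^{1,\infty}$ is $\lesssim\|G(\tau)\|_{Y^m}$.

Consider Case A. By \eqref{F2}, the contribution of $K_0$ in \eqref{Duh} to the left side of \eqref{pt} is at most a constant times
$$\int_{[0,t]}\frac{\Phi_\tau(s\pm h(t-\tau))}{\jb{t-\tau}^{1/2}}\,d\nu
\le\Big(\int_{[0,t]}\frac{\|\Phi_\tau\|_{L^\infty}}{\jb{t-\tau}}\,d\nu\Big)^{\frac12}\Big(\int_{[0,T]}\Phi_\tau(s\pm ht\mp h\tau)\,d\nu\Big)^{\frac12}.$$
The contribution of $K_1$ is bounded by \eqref{K1}. With suitable constants we may therefore take
\begin{gather*}
\psi^\pm(s)=\frac1{CM}\int_{[0,T]}\Phi_\tau(s\mp h\tau)\,d\nu(\tau),\\
\vartheta(t)=CM\int_{[0,t]}\frac{\|G(\tau)\|_{Y^m}}{\jb{t-\tau}}\,d\nu,\qquad r(t)=Ch^{-a}\int_{[0,t]}\frac{\|G(\tau)\|_{Y^m}}{\jb{t-\tau}}\,d\nu.
\end{gather*}

In Case B we bound $K_0(t)\p^\alpha z_0$ by the geometric mean of \eqref{F1} and \eqref{K3}. The other terms are bounded by \eqref{K1} and \eqref{K3}. We take
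$$\psi^\pm=\frac{\Phi_0}{CM},\qquad\vartheta(t)=\frac{CM^2}{\jb t},\qquad r(t)=\frac{Ch^{-a}M}{\jb t}+C\int_0^t\frac{\|N(\tau)\|_{X^m}}{\jb{t-\tau}}\,d\tau.$$
In both cases \eqref{pt2} follows from the hypothesis and Fubini's theorem.

\textbf{Step II. The weight.}
Define
$$q(t,s)=1+\int_s^\infty\Psi^+(t,s')\,ds'+\int_{-\infty}^s\Psi^-(t,s')\,ds'.$$
Then $1\le q\le3$, $|\na q|\lesssim1$, and
\begin{equation}\label{q}
\p_tq\mp h\p_sq=-2h\Psi^\mp+\sigma(\ell)\p_s^2q.
\end{equation}
Moreover $\sigma(\ell)\|\p_s^2q\|_{L^\infty}\le C\jb t^{-1}$, with $C$ depending only on $\sigma(\ell)$. This is trivial if $\sigma(\ell)=0$. Otherwise it follows from \eqref{pt2} and $\|\p_s\mathcal H_t\|_{L^\infty}\lesssim t^{-1}$. Set
$$E=\sum_{\pm}\sum_{|\alpha|\le2n}\int q|\p^\alpha z^\pm|^2dx,\qquad \mathcal D=\sum_{\pm}\sum_{|\alpha|\le2n}\int\Psi^\mp|\p^\alpha z^\pm|^2dx.$$
Suppose that $|\alpha|,|\alpha'|\le2n$ and $|\alpha|+|\alpha'|\le2n+1$. One of the two orders is then at most $n$, so \eqref{pt} gives
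\begin{equation}\label{prod}
\|\p^\alpha z^+\otimes\p^{\alpha'}z^-\|_{L^2}\lesssim(\vartheta\mathcal D)^{1/2}+rE^{1/2}.
\end{equation}

\textbf{Step III. The energy inequality.}
Apply $\p^\alpha$ to \eqref{Els}, multiply by $q\,\p^\alpha z^\pm$, integrate, and sum over $\pm$ and $|\alpha|\le2n$. Since both signs carry the same weight, the dissipative terms of order $\alpha$ equal
\begin{align*}
&2\int q\,(\p^\alpha u\cdot\Delta_\mu\p^\alpha u+\p^\alpha b\cdot\Delta_\eta\p^\alpha b)\,dx\\
&\qquad\le\int\p_s^2q\,\big(\mu(\ell)|\p^\alpha u|^2+\eta(\ell)|\p^\alpha b|^2\big)\,dx.
\end{align*}
Here $\mu(\ell),\eta(\ell)\le2\sigma(\ell)$. After integration by parts, the nonlinear terms are
$$\frac12\int(z^\mp\cdot\na q)|\p^\alpha z^\pm|^2dx-\int q\,\big([\p^\alpha,z^\mp\cdot\na]z^\pm\big)\cdot\p^\alpha z^\pm dx+\int\p^\alpha p\;\p^\alpha z^\pm\cdot\na q\,dx.$$
Since $-\Delta p=\p_i\p_j(z^+_iz^-_j)$, we have $\|\p^\alpha p\|_{L^2}\le\|\p^\alpha(z^+\otimes z^-)\|_{L^2}$. All three integrals are thus bounded by $E^{1/2}$ times the right side of \eqref{prod}. Using \eqref{q}, we obtain
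$$\frac{dE}{dt}+2h\mathcal D\le\frac{C_0}{\jb t}E+C(\vartheta\mathcal DE)^{1/2}+CrE,$$
with $C_0$ independent of $n$. Young's inequality gives
$$\frac{dE}{dt}\le\Big(\frac{C_0}{\jb t}+\frac{C\vartheta}h+Cr\Big)E.$$
The lemma follows from \eqref{pt2} and Gronwall's inequality.
\end{proof}

\subsection{A Priori Estimates (II)}
We next integrate the nonlinearity in time.

\begin{lem}\label{lemN}
We have
\begin{align}
\int_0^T\|N\|_{Y^{n-2}}dt&\lesssim h^{-a}\log(2+T)\Big(M+\int_0^T\|N\|_{Y^m}dt\Big)^2,\label{N1}\\
\int_0^T\jb t^{\frac1{10}}\|N\|_{X^{n-2}}dt&\lesssim\Big(M+\int_0^T\jb t^{\frac1{20}}\|N\|_{X^m}dt\Big)^2.\label{N2}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lemY} and Leibniz' rule, with sums over $|\alpha|,|\alpha'|\le n$,
$$\|N\|_{Y^{n-2}}\lesssim\sum\|\p^\alpha z^-\otimes\p^{\alpha'}z^+\|_{L^1},\qquad \|N^\pm\|_{\widehat Y^{n-2}}\lesssim\sum\|\p^\alpha z^\mp\cdot\na\p^{\alpha'}z^\pm\|_{\widehat Y^0}.$$
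Insert \eqref{Duh} in both factors and integrate in $t$ first. Then apply Lemma \ref{lemB} with $f=\p^\alpha G(\tau_1)$ and $g=\p^{\alpha'}G(\tau_2)$, noting that $m>n+10$. For \eqref{N2} we also use $\jb t^2\le\jb{\tau_1}\jb{\tau_2}\jb{t_1}\jb{t_2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Put $A=20(C_0+3)$ and $\theta=14/n$, so that $m=(1-\theta)(n-2)+\theta(2n-2)$. Since $C_0$ is independent of $n$, for all large $n$ we have
\begin{equation}\label{theta}
a(1-\theta)-A\theta>2\gamma_1,\qquad(4\gamma_1-2\gamma)(1-\theta)-A\theta>2\gamma_1,\qquad\theta^{-1}\ge A+2.
\end{equation}
Let $T_1=\min\{T,h^{20}\}$ and $\varpi(t)=h^{-1}\jb t^{1/20}$. Then $\varpi\le2$ for $t\le h^{20}$, and $\varpi\ge1$ afterwards. Define
$$\mathcal E(T)=\int_0^{T_1}\|N\|_{Y^m}dt+\int_{T_1}^T\varpi\|N\|_{X^m}dt.$$
By \eqref{high} this function is continuous, and $\mathcal E(0)=0$. We make the ansatz
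\begin{equation}\label{ansatz}
\mathcal E(T)\le\delta\triangleq C_1h^{-2\gamma_1}M^2,
\end{equation}
where $C_1$ will be chosen below and $\ep\le\min\{1,1/C_1\}$. By \eqref{data},
$$\delta\le\min\{M,\ep\},\qquad (h^{-1}M+\delta)^2\le4h^{2\gamma-4\gamma_1}M^2.$$
For this reason the constants below do not depend on $C_1$. For small $\ep$, Lemma \ref{lemE} and \eqref{high} give
\begin{equation}\label{poly}
\|N(t)\|_{Y^{2n-2}}\lesssim M^2\jb t^{C_0+1}=M^2h^A\varpi^A\jb t^{-2},\qquad t\le T.
\end{equation}

On $[0,T_1]$ we interpolate between \eqref{N1} and \eqref{poly}:
$$\int_0^{T_1}\|N\|_{Y^m}dt\lesssim\big(h^{-a}\log(2h)M^2\big)^{1-\theta}\big(h^AM^2\big)^\theta.$$
On $[T_1,T]$ we use H\"older's inequality, \eqref{N2} divided by $h^2$, and \eqref{poly}:
\begin{align*}
\int_{T_1}^T\varpi\|N\|_{X^m}dt&\lesssim\Big(\int_0^T\varpi^2\|N\|_{X^{n-2}}dt\Big)^{1-\theta}\Big(\int_{T_1}^T\varpi^{2-\frac1\theta}\|N\|_{X^{2n-2}}dt\Big)^\theta\\
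&\lesssim(h^{-1}M+\delta)^{2(1-\theta)}\big(h^AM^2\big)^\theta.
\end{align*}
By \eqref{theta}, these two bounds give $\mathcal E(T)\le C_2h^{-2\gamma_1}M^2$. We choose $C_1=2C_2$ and then $\ep$ small. The ansatz improves to $\mathcal E(T)\le\delta/2$, so it holds for all $T<T^*$.

Lemma \ref{lemE} now shows that $T^*=\infty$. Moreover
\begin{equation}\label{total}
\int_0^\infty\|N\|_{X^m}dt\le\delta\le M.
\end{equation}
Since $\|N\|_{H^n}\lesssim\|N\|_{X^m}$, the bounds \eqref{main} follow from \eqref{contr}, \eqref{Duh} and \eqref{total}. \qed

\section{Decay Rates and Proof of Theorem \ref{thm2}}

The norm $\|z(t)\|_{L^2}$ is nonincreasing, so it suffices to estimate its time averages. Let $z^L=K(t)z_0$. Since $d<4$, it follows from \eqref{Duh}, \eqref{K2} and \eqref{total} that
\begin{equation}\label{avg}
\int_0^t\|z^L\|_{L^2}d\tau\lesssim M\jb t^{1-d/4},\qquad\int_0^t\|z-z^L\|_{L^2}d\tau\lesssim\delta\jb t^{1-d/4}.
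\end{equation}
For $t\ge1$ we get $\|z(t)\|_{L^2}\le t^{-1}\int_0^t\|z\|_{L^2}d\tau\lesssim Mt^{-d/4}$. This is the upper bound.

For the lower bound, note that $|\widehat{z_0}|\ge c>0$ on a ball centered at a point of $L_1$. The part of this ball where $\rho_1\le\jb t^{-1/2}$ has measure $\gtrsim\jb t^{-d/2}$. By \eqref{contr}, $\|z^L(t)\|_{L^2}\ge c_*\jb t^{-d/4}$, with $c_*$ independent of $h$. Hence, for $t\ge1$,
$$\|z(t)\|_{L^2}\ge\frac1t\int_t^{2t}\|z\|_{L^2}d\tau\ge\Big(\frac{c_*}3-C\delta\Big)t^{-d/4}$$
by \eqref{avg}. For a fixed datum, $\delta\to0$ as $h\to\infty$. Monotonicity covers $t\le1$. \qed

\section{Instability and Proof of Theorem \ref{thm3}}

Now $\mu=\mu_0\,e\otimes e$ with $\mu_0\ge0$. After a scaling and a rotation we may assume that $h=1$, $e=e_3$ and $\eta_{11}>0$. Write $x=(y,x_3)$, let $\zeta$ be the frequency of $y$, and put $\eta_0(\zeta)=\eta(\zeta,0)$. There is a cone $\mathcal C=\{|\zeta_2|\le c_0|\zeta_1|\}$ on which $\eta_0(\zeta)\gtrsim|\zeta|^2$. We use the same letters for the symbols $\eta_0^{-1}$ and
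$$D(\zeta)=\mu_0+\eta_0(\zeta)^{-1}$$
and for their Fourier multipliers. Below, $R$ is a large parameter and all constants are independent of $R$.

\subsection{An approximate solution of the long-wave equation}
We use a slow time $\tau\ge1$ and a slow vertical variable $S$, and we put $\lambda(\tau)=e^{\sqrt\tau-1}$. Note that $\tau\lesssim\lambda$. We construct a planar field $V(\tau,y,S)$ with $\na_y\cdot V=0$, and a pressure $\Pi$, for which
\begin{equation}\label{red}
\mathcal R\triangleq\p_\tau V-D\p_S^2V+V\cdot\na_yV+\na_y\Pi
\end{equation}
is small.

\textbf{Step I. A flow with a hyperbolic point.}
The functions $\omega_1^2,\omega_1\omega_2,\omega_2^2$ are linearly independent on every arc of the unit circle. Hence there is a smooth, real, even function $\varphi_0$ on the circle, supported in $\mathcal C$, with
$$\int\varphi_0(\omega)\,\omega\otimes\omega\,d\omega=-\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
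Take a real $\chi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$, and set
\begin{gather*}
\varphi(r\omega)=R^9\chi(R^9(r-1))\,r^{-3}\varphi_0(\omega),\qquad D_R(\zeta)=R^{-2}D(\zeta/R),\\
\Theta(\tau,y,S)=\tau^{-1/2}\int_{\R^2}e^{iy\cdot\zeta}\exp\Big(-\frac{S^2}{4\tau D_R(\zeta)}\Big)\varphi(\zeta)\,d\zeta,\\
V_1(\tau,y,S)=R\,(\na_y^\perp\Theta)(\tau,y/R,S/R),\qquad\na_y^\perp=(-\p_2,\p_1).
\end{gather*}
Then $\p_\tau V_1=D\p_S^2V_1$. On the support of $\varphi$ we have $D_R=\mu_0R^{-2}+\eta_0^{-1}\approx1$, and $\|\varphi\|_{L^1}\lesssim1$. So every derivative of $\Theta$ in $(y,S)$ is $O(\tau^{-1/2})$. Also $\Theta$ is real and even in $y$. By Taylor's formula and the choice of $\varphi_0$,
\begin{equation}\label{Tay}
|V_1-\Sigma y|\lesssim\frac{|(y,S)|^2}R,\qquad|\na_yV_1-\Sigma|\lesssim\frac{|(y,S)|}R,\qquad\Sigma(\tau)\triangleq\frac{\operatorname{diag}(-1,1)}{2\sqrt\tau}.
\end{equation}

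The spectrum of $\Theta$ lies within $R^{-9}$ of the unit circle, and $\|\varphi\|_{L^2}\lesssim R^{9/2}$. Hence $\|(\Delta_y+1)\Theta\|_{L^2}\lesssim R^{-9/2}$. We use the identity
$$\na_y^\perp\Theta\cdot\na_y\na_y^\perp\Theta=\tfrac12\na_y\big(|\na_y\Theta|^2+\Theta^2\big)-\big((\Delta_y+1)\Theta\big)\na_y\Theta.$$
With $\Pi_1=-\frac12R^2(|\na_y\Theta|^2+\Theta^2)(\tau,y/R,S/R)$, it gives
\begin{equation}\label{base}
\|V_1\cdot\na_yV_1+\na_y\Pi_1\|_{L^2}\lesssim R\cdot R^{3/2}\cdot R^{-9/2}=R^{-2}.
\end{equation}

\textbf{Step II. A wave packet at the hyperbolic point.}
Choose a real, even $g\in C_c^\infty(\R^3)$, supported in $\{\zeta\in\mathcal C,\ 1\le|\zeta_1|\le2\}$ and equal to $1$ near $(\frac32,0,0)$. Put $\zeta(\tau)=(\lambda\zeta_1,\zeta_2/\lambda)$. Define $\Omega$ by
$$\widehat\Omega(\tau,\zeta(\tau),k)=g(\zeta,k)\exp\Big(-k^2\int_1^\tau D(\zeta(\tau'))\,d\tau'\Big),$$
where $k$ is the frequency of $S$. Then $\p_\tau\Omega+\Sigma y\cdot\na_y\Omega=D\p_S^2\Omega$. Set
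$$W=\na_y^\perp\Delta_y^{-1}\Omega,\qquad\Pi_2=-2\Delta_y^{-1}\na_y\cdot(\Sigma W).$$
Taking the curl and the divergence in $y$, and using $\operatorname{tr}\Sigma=0$, we see that
\begin{equation}\label{Weq}
\p_\tau W-D\p_S^2W+\Sigma y\cdot\na_yW+\Sigma W+\na_y\Pi_2=0.
\end{equation}

The symbol $D$ and its derivatives are bounded on $\mathcal C\cap\{|\zeta|\ge1\}$. So $\widehat W$ is supported in a ball of radius $C\lambda$, and its derivatives up to order two are bounded by a power of $\lambda$. Hence, for some $p_1$,
\begin{equation}\label{Wup}
\|W\|_{W^{1,\infty}}+\big\|(1+|(y,S)|^2)(|W|+|\na W|)\big\|_{L^2}\lesssim\lambda^{p_1}.
\end{equation}
Restricting Plancherel's integral to $|k|\le c\tau^{-1/2}$ gives
\begin{equation}\label{Wlow}
\|W\|_{L^2}\gtrsim\lambda^{-1}\tau^{-1/4}\gtrsim\lambda^{-2},\qquad\operatorname{supp}\widehat W\subset\{|\zeta|\ge\lambda\}.
\end{equation}

We take $V=V_1+R^{-1}W$ and $\Pi=\Pi_1+R^{-1}\Pi_2$. By \eqref{Weq},
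\begin{align*}
\mathcal R={}&V_1\cdot\na_yV_1+\na_y\Pi_1+R^{-2}W\cdot\na_yW\\
&+R^{-1}\big((V_1-\Sigma y)\cdot\na_yW+W\cdot\na_y(V_1-\Sigma y)\big).
\end{align*}
As long as $\lambda^{p_1+1}\le R$, the bounds \eqref{Tay}, \eqref{base} and \eqref{Wup} yield
\begin{equation}\label{Vb}
\|\mathcal R\|_{L^2}\lesssim\lambda^{2p_1}R^{-2},\qquad\|\na V\|_{L^\infty}\lesssim\tau^{-1/2}.
\end{equation}

\subsection{Growth of the exact solution}
Let $0<\epsilon<1$, $\tau=1+\epsilon^2t$ and $S=\epsilon x_3$. Define
\begin{gather*}
B_0=\eta_0^{-1}\p_SV,\qquad B_1=2\eta_0^{-1}(\eta_{13}\p_1+\eta_{23}\p_2)\p_SB_0,\\
u^a=\epsilon^2(V,0),\qquad b^a=\epsilon^3(B_0+\epsilon B_1,0),\qquad p^a=\epsilon^4\Pi.
\end{gather*}
Both fields are divergence-free. In these variables,
$$-\Delta_\eta=\eta_0-2\epsilon(\eta_{13}\p_1+\eta_{23}\p_2)\p_S-\epsilon^2\eta_{33}\p_S^2.$$
Insert $(u^a,b^a,p^a)$ in \eqref{PMHD}. In the second equation the terms of order $\epsilon^3$ and $\epsilon^4$ cancel. In the first, the terms of order $\epsilon^4$ add up to $\epsilon^4(\mathcal R,0)$.

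All other terms carry a factor $\epsilon^5$. They are finitely many expressions, at most quadratic, in derivatives of $V,\Pi,B_0,B_1$. The spectrum of $V$ lies in $\mathcal C\cap\{R^{-1}\lesssim|\zeta|\lesssim R\}$. So for some $p_2$, these expressions and $\na B_0,\na B_1$ are $O(R^{p_2})$ in $L^2\cap L^\infty$, in the variables $(y,S)$.

At $\tau=1$, $W$ is a fixed Schwartz function. The Fourier transform of $V_1$ in $y$ is supported in a fixed ball. Its derivatives of order at most four in $\zeta$, and of any order $j$ in $S$, are bounded by $C_jR^Ce^{-cS^2/R^2}$ with $C$ independent of $j$. The same is true for the corresponding parts of $B_0$ and $B_1$. Hence there is $p_3$ such that
$$\|(u^a,b^a)(0)\|_{W^{j,1}}\le C_j\,\epsilon R^{p_3}\qquad\text{for every }j.$$

We fix $\epsilon=R^{-p_4}$ with $p_4=\max\{p_2,p_3\}+2$. Then the data $(u^a,b^a)(0)$ tend to zero in $\mathcal X$ as $R\to\infty$. By \eqref{Vb}, the error $\mathcal F$ in \eqref{PMHD} and the gradients satisfy
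$$\|\mathcal F\|_{L^2_x}\lesssim\epsilon^{7/2}\lambda^{2p_1}R^{-2},\qquad\|\na(u^a,b^a)\|_{L^\infty}\lesssim\epsilon^2\tau^{-1/2}.$$
Let $(u,b)$ be the exact solution with these data. We have $d\tau=\epsilon^2dt$ and $\int_1^\tau r^{-1/2}dr=2\log\lambda$. Lemma \ref{lemL2} therefore gives an exponent $p_5\ge p_1$ such that
\begin{equation}\label{err}
\|(u-u^a)(t)\|_{L^2}\lesssim\epsilon^{3/2}\lambda^{p_5}R^{-2}
\end{equation}
whenever $t<T^*$ and $\lambda^{p_1+1}\le R$.

Let $t_R$ be the time at which $\lambda^{p_5+2}=R^{1/2}$, and suppose that $t_R<T^*$. By \eqref{Wlow}, the part of $u^a(t_R)$ with frequencies $|\zeta|\ge\lambda$ has $L^2$ norm $\gtrsim\epsilon^{3/2}R^{-1}\lambda^{-2}$. The error \eqref{err} is smaller by a factor $O(R^{-1/2})$. Thus, for large $R$,
$$\|u(t_R)\|_{H^{n_*}}\gtrsim\epsilon^{3/2}R^{-1}\lambda^{n_*-2}=R^{\frac{n_*-2}{2p_5+4}-1-\frac32p_4}.$$
We choose $n_*\ge3$ so that this exponent is positive. If instead $T^*\le t_R$, the $H^3$ norm is unbounded. In either case,
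\begin{equation}\label{infl}
(u,b)(0)\to0\ \text{ in }\mathcal X,\qquad\sup_{t<T^*}\|(u,b)(t)\|_{H^{n_*}}\to\infty\qquad\text{as }R\to\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}
For $j\in\mathbb N$, let $\mathcal X_j$ be the set of data whose solution satisfies $\sup_{t<T^*}\|(u,b)\|_{H^{n_*}}\le j$. Such solutions are global. The set $\mathcal X_j$ is closed, by Lemma \ref{lemL2} and the weak lower semicontinuity of the norm.

We show that $\mathcal X_j$ has empty interior. Let $Z$ be a solution with $Z(0)\in\mathcal X_j$. By \eqref{infl} there are a solution $\widetilde Z$, with datum arbitrarily small in $\mathcal X$, and a time $t_1$ in its lifespan with $\|\widetilde Z(t_1)\|_{H^{n_*}}>j$. The seminorms of $\mathcal X$ are translation invariant. It thus suffices to show that
$$Z(0)+\widetilde Z(0)(\cdot-x_0)\notin\mathcal X_j\qquad\text{for some }x_0.$$

Suppose not, and let $Z_{x_0}$ be the solution with this datum. The sum $Z+\widetilde Z(\cdot-x_0)$ solves \eqref{PMHD} up to cross terms. These tend to zero in $L^1(0,t_1;L^2)$ as $|x_0|\to\infty$. By Lemma \ref{lemL2}, $Z_{x_0}(t_1)(\cdot+x_0)$ converges weakly in $L^2$ to $\widetilde Z(t_1)$. Hence $\|\widetilde Z(t_1)\|_{H^{n_*}}\le j$, a contradiction.

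By Baire's theorem, $\mathcal X\setminus\bigcup_j\mathcal X_j$ is a dense $G_\delta$ set. \qed

\end{document}
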